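\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\bar{r}}
\newcommand{\sr}{\bar{s}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
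\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}


\begin{document}

\title{Coloured $\mathcal{W}$-constraints without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot, Bouchard and Datta attach $\mathcal{W}(\mathfrak{gl}_r)$-constraints to a coloured spectral curve of type $(r,s)$, and solve them when $r$ and $s$ are coprime. We remove this assumption. The constraints form a partial Airy ideal exactly when the curve is reduced and the colour has at most $s$ parts. On a curve of multiplicity $d>1$ their leading terms are modes of $\mathcal{W}(\mathfrak{gl}_d)$. From this we determine all solutions that are power series in $\hbar$ with polynomial coefficients, for every curve and every colour. An explicit integer $\iota$ governs the answer: there is no solution if $\iota<0$, a quantization condition appears if $\iota=0$, and if $\iota>0$ there are free initial data for each $d$-core partition, apart from one exceptional family. This explains why the constraints for the $\Theta^{(r,s)}$-classes are compatible when $r$ and $s$ are not coprime, and shows that they determine the descendant potential when $r-s$ divides $r$.
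\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dropping the coprimality assumption}

Consider a ramification point $x=z^r$ of a spectral curve, at which $\omega_{0,1}=Y\,\dd x/x$ and $Y$ vanishes to order $s$. It defines a representation of $\mathcal{W}(\mathfrak{gl}_r)$ at self-dual level by differential operators. For $s\leq r+1$ and $r=\pm1$ mod $s$, a suitable set of modes generates an Airy ideal in the sense of \cite{KS18}, and topological recursion computes its partition function \cite{BBCCN24}. Shifts of the zero modes were added in \cite{BBKN25}. Curves with several branches were treated in \cite{BKS24}, where non-reduced curves are left out.

In \cite{BBD}, Borot, Bouchard and Datta let the set of modes depend on a \emph{colour}, which consists of a partition $\nu$ of $r$ and of zero-mode shifts $T^{(i)}$. Their main result \cite[Theorem 6.8]{BBD} says that these modes generate a partial Airy ideal if $\ell(\nu)\leq s$ and $\gcd(r,s)=1$. Each initial condition then gives exactly one solution.

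If $r$ and $s$ are not coprime, distinct constraints start with the same derivative and the system looks overdetermined. Yet for $\nu=(r-s+1,1,\ldots,1)$ and one particular choice of shifts, the descendant potential of the $\Theta^{(r,s)}$-classes is a solution \cite{BCGS}. This is left as a puzzle in \cite[Section 8.2]{BBD}.

Our explanation is the following. Let $d$ be the multiplicity of the plane curve parametrized by $(x,Y)$. When several constraints share their leading derivative, we can cancel it, and the next term is a mode of $\mathcal{W}(\mathfrak{gl}_d)$. Over this smaller algebra the polynomials in the times form a direct sum of irreducible Verma modules. The positive modes of $\mathcal{W}(\mathfrak{gl}_d)$ are therefore as independent as the derivatives are for $d=1$. Obstructions can only come from zero modes and negative modes, and we determine when these occur.

\subsection{Outline and main results}

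In Section~\ref{S2} we recall the constraints, and attach to each coloured curve an integer $\iota$, its \emph{excess}. If $Y$ is a monomial, then $d=\gcd(r,s)$ and
\begin{equation}\label{eq:iotamon}
\iota=1-s+\frac1d\sum_{a}\max(s\nu_a-r,0).
\end{equation}
In Section~\ref{S3} we find the leading terms of the constraints. In Section~\ref{S4} we deduce the sharp form of \cite[Theorem 6.8]{BBD}: we get a partial Airy ideal if and only if $\ell(\nu)\leq s$ and $d=1$ (Theorem~\ref{t:airy}).

Our main result is Theorem~\ref{t:main} in Section~\ref{S5}. It describes all solutions in $\C[t_1,t_2,\ldots]\ps{\hbar}$, with no assumption on the curve or on the colour. For $\ell(\nu)\leq s$ and $T^{(i)}=O(\hbar^i)$ it reads as follows.
\begin{itemize}
\item If $\iota<0$, the only solution is zero.
\item If $\iota>0$, solutions are freely parametrized by explicit initial data, one set for each $d$-core partition. There is one exceptional family of colours, for which only some of the cores occur.
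\item If $\iota=0$, the same holds for the cores that satisfy explicit equations involving the shifts.
\end{itemize}
For monomial $Y$ we also find all solutions in formal power series of the times, for arbitrary shifts (Corollary~\ref{c:field}).

In Section~\ref{S6} we return to partition functions, that is, to solutions with a genus expansion. There are none if $\iota<0$. For $d\geq2$ and $\nu=(k+d,k^{s-1})$ we find the exact set of shifts for which they exist, and then every initial condition gives a unique one (Theorem~\ref{t:pf}). For the remaining colours with $d>1$, we do not decide which solutions have a genus expansion. Section~\ref{S7} contains examples and the application to the $\Theta^{(r,s)}$-classes.

\medskip

\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, $\N=\{0,1,\ldots\}$, $\N^*=\N\setminus\{0\}$ and $a_+=\max(a,0)$. The $j$-th elementary symmetric polynomial is $\el_j$, and $[w^k]f$ is the coefficient of $w^k$ in $f$.

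\section{Coloured spectral curves and their constraints}
\label{S2}

\subsection{The constraints}

Different ramification points give independent sets of operators, so we work with a single one (see Remark~\ref{r:several}). We allow $r=1$ for the sake of an induction.

\begin{definition}[Coloured spectral curve, \cite{BBD}]
A coloured spectral curve consists of $x=z^r$, a form $\omega_{0,1}=Y\,\dd x/x$ with $Y\in\C\ps{z}$ of order $s\geq1$, a partition $\nu$ of $r$, and shifts $T^{(i)}\in\hbar\C\ps{\hbar}$ which vanish for $i>\nu_1-\nu_2$.
\end{definition}

Let $\ell(\nu)$ be the length of $\nu$ and $n=(n_c)_{c\geq1}$ the vector of its column lengths. We set
\[
\nu_{\leq a}=\nu_1+\cdots+\nu_a,\qquad \nu[i]=\min\{a\,|\,\nu_{\leq a}\geq i\},\qquad I_r(\nu)=\{(i,k)\in[r]\times\Z\,|\,k\geq1-\nu[i]\},
\]
and we collect the shifts in $\chi(u)=u^r+\sum_i(-1)^iT^{(i)}u^{r-i}$.

Let $J(z)=\sum_mJ_mz^{-m}$ with $[J_m,J_{m'}]=m\delta_{m+m',0}$. A product of currents at distinct points is defined by Wick's theorem, with contraction $zz'/(z-z')^2$. With $\theta=e^{2\pi\mathrm{i}/r}$, the operators of \cite{BBD} are the coefficients of
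\begin{equation}\label{eq:H}
\HH(x,u)=\prod_{a\in\Z/r}\Big(u-Y(\theta^az)-\frac{\hbar}{r}J(\theta^az)\Big)=u^r+\sum_{i=1}^r\sum_{k\in\Z}(-1)^iH^{(i)}_kx^{-k}u^{r-i},
\end{equation}
and the \emph{constraints} are
\begin{equation}\label{eq:cons}
\forall(i,k)\in I_r(\nu),\qquad\big(H^{(i)}_k-\delta_{k,0}T^{(i)}\big)\cdot Z=0.
\end{equation}
As $H^{(1)}_0=\hbar J_0$, the mode $J_0$ acts on any solution by $\sigma=T^{(1)}/\hbar$.

\begin{definition}[Solutions]\label{d:sol}
Let $F=\C[t_1,t_2,\ldots]$ with $\deg t_m=m$, on which $J_0=\sigma$, and $J_m=\partial_m$, $J_{-m}=mt_m$ for $m>0$. A \emph{formal solution} is a solution of \eqref{eq:cons} in $F\ps{\hbar}$.

A \emph{partition function} is $Z=\exp(\sum_{N\geq0}\hbar^Nf_N)$, where $f_N$ is a series in $(t_m)_{m\in\Z}$ of polynomial degree at most $N+2$ that involves finitely many $t_m$ with $m>0$. On partition functions, $J_m=\partial_m+\delta_{m<0}|m|t_{|m|}$.
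\end{definition}

The finiteness condition on $f_N$ says that the correlators have poles of finite order.

The algebra $\mathcal{W}(\mathfrak{gl}_N)$ at self-dual level is strongly generated by the elementary symmetric polynomials $W^{(1)},\ldots,W^{(N)}$ in $N$ currents. We put $\Wb^{(j)}_k=\hbar^jW^{(j)}_k$. This mode has \emph{index} $k$ and \emph{weight} $j$, and $\hbar$ has index $0$ and weight $1$. We use two known facts. They hold in all twisted free-field representations, with or without dilaton shift \cite{BBCCN24,BKS24}.
\begin{itemize}
\item[(W1)] $[\Wb^{(i)}_k,\Wb^{(j)}_l]$ is $\hbar^2$ times a normally ordered expression in $\hbar$ and the $\Wb$, of index $k+l$ and weight $i+j-2$.
\item[(W2)] For $N=r$, the commutator of two modes labelled by $I_r(\nu)$ is $\hbar^2$ times an element of the left ideal generated by the modes labelled by $I_r(\nu)\setminus\{(i,0)\,|\,i\leq\nu_1-\nu_2\}$.
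\end{itemize}
The second is \cite[Theorem 3.16]{BBCCN24} together with \cite[Corollary 2.24]{BBKN25}, in the form used in the proof of \cite[Theorem 6.8]{BBD}.

\subsection{The reduced curve and the algebra $\mathcal{W}(\mathfrak{gl}_d)$}

Let $d$ be the greatest common divisor of $r$ and of all exponents occurring in $Y$. We put $w=z^d$, $\rr=r/d$, $\sr=s/d$, and from now on regard $Y$ as a series in $w$. We write $\ord$ for the order in $w$. Let $w_b$, for $b\in\Z/\rr$, be the conjugates of $w$ over $K=\C(\!(x)\!)$. The $Y(w_b)$ are pairwise distinct, so $Q(x,u)=\prod_b(u-Y(w_b))$ is irreducible over $K$. At $\hbar=0$, the field $\HH$ reduces to $P=Q^d$.

\begin{definition}[Multiplicity and excess]
We call $d$ the \emph{multiplicity}. With $Q_u=\partial_uQ$ and $\kappa=\ord Q_u(x,Y)$, the \emph{excess} is
\[
\iota=d\kappa+1-\sum_a\min(\rr,\sr\nu_a).
\]
\end{definition}

If $d=\gcd(r,s)$, then $\kappa=(\rr-1)\sr$ and we obtain \eqref{eq:iotamon}.

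Let $\zeta=e^{2\pi\mathrm{i}/d}$ and $z_a=\zeta^az$. The fields
\[
W^{(j)}(w)=\sum_kW^{(j)}_kw^{-k}=d^{-j}\,\el_j\big(J(z_1),\ldots,J(z_d)\big)
\]
represent $\mathcal{W}(\mathfrak{gl}_d)$, and the letter $W$ will now always refer to this algebra. For $\varphi=\sum_k\varphi_kw^k$ we write $W^{(j)}[\varphi]=\sum_k\varphi_kW^{(j)}_k$. Grouping the factors of \eqref{eq:H} gives
\begin{equation}\label{eq:group}
\frac{\HH(x,u)}{P(x,u)}=\prod_{b\in\Z/\rr}\bigg(1+\sum_{j=1}^d\frac{(-1/\rr)^j\,\Wb^{(j)}(w_b)}{(u-Y(w_b))^j}\bigg).
\end{equation}

The next lemma is known; see \cite{BGM} for such decompositions of twist-field representations. We include a proof to fix the weights. Let $\mathsf{Q}=\{\alpha\in\Z^d\,|\,\sum_a\alpha_a=0\}$, which is in bijection with the set of $d$-core partitions \cite{GKS}. Put
\[
\lambda^\alpha_a=\alpha_a+\frac{2a-d-1}{2d}+\frac{\sigma}{d},\qquad a\in[d].
\]

\begin{lemma}[Sectors]\label{l:sectors}
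There are $d$ commuting Heisenberg currents $J^a(w)$ on $F$ with $W^{(j)}=\el_j(J^1,\ldots,J^d)$. We have $F=\bigoplus_{\alpha\in\mathsf{Q}}F_\alpha$, where $F_\alpha$ is the Fock module with $J^a_0=\lambda^\alpha_a$, and $1$ is the highest weight vector of $F_0$. Let $\langle\alpha|$ extract the coefficient of the highest weight vector of $F_\alpha$. Then the forms $\langle\alpha|X$, where $X$ runs over ordered monomials in the $W^{(j)}_k$ with $k>0$, are a basis of the graded dual of $F_\alpha$.
\end{lemma}

\begin{proof}
Identify $F$ with the charge-zero Fock space of fermions $\psi(z),\psi^*(z)$. These are series in half-integer powers of $z$ with contraction $\sqrt{zz'}/(z-z')$, and $J=\sigma+{:}\psi\psi^*{:}$. By Wick's theorem,
\[
\prod_{a=1}^d\big(u+J(z_a)\big)=\det(u+\mathsf{K})\;{:}\exp\Big(\sum_{a,b}\psi(z_a)\,(u+\mathsf{K})^{-1}_{ba}\,\psi^*(z_b)\Big){:}\,,
\]
where $\mathsf{K}_{aa}=\sigma$ and $\mathsf{K}_{ab}=\sqrt{z_az_b}/(z_a-z_b)$ for $a\neq b$. The vector $(\zeta^{b(a-1/2)})_b$ is an eigenvector of $\mathsf{K}$ with eigenvalue $d\lambda^0_a$. Let $\psi^a$ be the part of $\psi$ with exponents $a-\frac12$ mod $d$, and $\psi^{*a}$ the part of $\psi^*$ with the opposite exponents. Diagonalizing $\mathsf{K}$ turns the right-hand side into $\prod_a(u+dJ^a)$ with $J^a=\lambda^0_a+{:}\psi^a\psi^{*a}{:}$. The $F_\alpha$ are the charge sectors of these $d$ fermions.

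Take first $\sigma\in\C$. The modes of $\mathcal{W}(\mathfrak{gl}_d)$ generate the action of $\mathcal{W}_{1+\infty}$ at central charge $d$ \cite[Theorem 5.1]{FKRW}. A Fock module whose weights are pairwise distinct modulo $\Z$ is irreducible under this action \cite[Theorem 4.5]{KR}. So the $\langle\alpha|X$ span the graded dual, and they are a basis by counting dimensions. In each degree their determinant is a polynomial in $\sigma$ with no complex zero, hence a constant. The statement thus holds for $\sigma$ in any commutative $\C$-algebra.
\end{proof}

\section{Leading terms of the constraints}
\label{S3}

If $\ell(\nu)>s$, then $H^{(r)}_{-s}$ is a constraint, and its $\hbar^0$-term is a non-zero scalar. In this section we assume $\ell(\nu)\leq s$.

\subsection{A new generating set}

Let $\bb\subset\C\ps{x}[u]$ be the ideal generated by the $x^au^b$ with $b\geq r-\nu_{\leq a}=\sum_c(n_c-a)_+$. If $v_l$ is the monomial valuation with $v_l(x)=l$ and $v_l(u)=1$, then
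\begin{equation}\label{eq:b}
\bb=\{f\,|\,v_l(f)\geq\beta_l\ \text{for all}\ l\geq1\},\qquad\beta_l=n_1+\cdots+n_l.
\end{equation}
The Newton polygon of $Q$ is a segment, so that $v_l(Q)=\beta^0_l\coloneqq\min(\rr,l\sr)$. Since $n_1\leq s$, the integers $\rho_l=d\beta^0_l-\beta_l$ are nonnegative, and $P\in\bb$.

We identify $\PP=K[u]/(P)$ with the polynomials of degree less than $r$, and let $B$ be the image of $\bb$. The monomials $x^{-k}u^{r-i}$ with $(i,k)\in I_r(\nu)$ are a basis of $\PP/B$. So the constraints and their (possibly infinite) linear combinations are the operators $L(\HH-\chi)$, for $L$ in the dual space $\Gamma$ of $\PP/B$.

We filter $\PP$ by the ideals $\PP_j=Q^{d-j}\PP$. For $f\in\PP_j$, let $\pi_j(f)\in\C(\!(w)\!)$ be the coefficient of $(u-Y(w))^{-j}$ in the expansion of $f/P$ at $u=Y(w)$. This identifies $\PP_j/\PP_{j-1}$ with $\C(\!(w)\!)$.

\begin{definition}[Actor sets]
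For $j\in[d]$, let
\[
\Lambda_j=\pi_j(B\cap\PP_j)=\big\{R(x,Y)/Q_u(x,Y)^j\ \big|\ RQ^{d-j}\in\bb\big\}.
\]
Let $\Gamma_j\subset\C(\!(w)\!)$ be its orthogonal for the pairing $[w^0](\varphi\varphi')$. The \emph{actor set} $A_j$ is the set of orders of the non-zero elements of $\Gamma_j$. The \emph{spectator modes} are the $W^{(j)}_k$ with $k\in\N\setminus A_j$.
\end{definition}

Both $\Lambda_j$ and $\Gamma_j$ are $\C\ps{x}$-lattices, and $k\in A_j$ if and only if no element of $\Lambda_j$ has order $-k$.

Choose a $\C\ps{x}$-basis of $\Gamma_j$ whose orders are distinct modulo $\rr$. For each basis element $\varphi$, the form $[w^0](\varphi\,\pi_j)$ on $\PP_j$ vanishes on $B\cap\PP_j$, and we extend it to an element of $\Gamma$. Multiplying by powers of $x$, we obtain for each $k\in A_j$ a series $\varphi_{j,k}=w^k+\cdots\in\Gamma_j$, and a form $L_{j,k}\in\Gamma$ equal to $[w^0](\varphi_{j,k}\,\pi_j)$ on $\PP_j$. Every element of $\Gamma$ is uniquely a possibly infinite combination of the $L_{j,k}$. We put
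\[
G_{j,k}=(-\rr)^jL_{j,k}(\HH-\chi),\qquad\tau_{j,k}=(-\rr)^jL_{j,k}(\chi).
\]

\begin{lemma}[Leading terms]\label{l:lead}
The constraints are equivalent to $G_{j,k}\cdot Z=0$ for $j\in[d]$ and $k\in A_j$. We have
\[
G_{j,k}=\Wb^{(j)}[\varphi_{j,k}]-\tau_{j,k}+R_{j,k},
\]
where all terms of $R_{j,k}$ have weight larger than $j$ and index at least $k-C$, for a constant $C\geq0$. Moreover $\tau_{j,k}=0$ for $k>C$.
\end{lemma}

\begin{proof}
The part of weight $j'$ in \eqref{eq:group} has poles of order at most $j'$ at the points $u=Y(w_b)$. Hence the part of $\HH$ of weight $j'\leq d$ lies in $\PP_{j'}$, and its image under $\pi_{j'}$ is $(-1/\rr)^{j'}\Wb^{(j')}(w)$. This gives the formula. By construction, $L_{j,k}$ only involves coefficients of $x^{-k'}$ with $\rr k'\geq k-C$. All terms of $H^{(i)}_{k'}$ have index at least $\rr k'$, because $Y$ has no pole.
\end{proof}

In the same way, every $\varphi\in\Gamma_j$ gives a combination of constraints with leading term $\Wb^{(j)}[\varphi]$.

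\subsection{The actor sets}

When $Y$ is a monomial, the $\hbar^1$-term of $H^{(i)}_k$ is proportional to $J_{rk+s(i-1)}$. The number of constraints sharing the derivative $\partial_m$ is then
\[
\mu(m)=\#\{(i,k)\in I_r(\nu)\,|\,rk+s(i-1)=m\}.
\]

\begin{lemma}\label{l:actors}
The following statements hold.
\begin{enumerate}
\item $1\in\Gamma_1\subseteq\C\ps{w}$, and $w^{\iota}\C\ps{w}\subseteq\Gamma_d$.
\item $\sum_j\big(|\N\setminus A_j|-|A_j\setminus\N|\big)=\Delta(n,d)\coloneqq\frac12\big(\kappa d^2+d-\sum_cn_c^2\big)$.
\item If $d=\gcd(r,s)$, then $k\in A_j$ if and only if $\mu(dk+(j-1)s)\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\varphi\in w\C\ps{w}$, let $f=\sum_b\varphi(w_b)P/(u-Y(w_b))$. Its monomials $x^au^{r-i}$ satisfy $i-1<\min(r,ra/s)\leq\nu_{\leq a}$, so $f\in\bb$. Thus $\varphi=\pi_1(f)\in\Lambda_1$, and $\Gamma_1\subseteq\C\ps{w}$. The form $[x^0u^{r-1}]\in\Gamma$ restricts to $\rr[w^0]\pi_1$ on $\PP_1$, so $1\in\Gamma_1$. On $u=Y$, every generator of $\bb$ has order at least $\sum_a\min(\rr,\sr\nu_a)$. Hence $\Lambda_d\subseteq w^{1-\iota}\C\ps{w}$.

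(2) The $j$-th summand is the dimension of $\Lambda_j$ relative to $w\C\ps{w}$. The ring $\mathcal{O}=\C\ps{x}[Y]$ has codimension $\delta=(\kappa-\rr+1)/2$ in $\C\ps{w}$, by Dedekind's formula for the conductor. If we replace $\bb$ by the unit ideal, $\Lambda_j$ becomes $Q_u^{-j}\mathcal{O}$, of relative dimension $j\kappa+1-\delta$. We sum over $j$ and subtract the colength $\frac12\sum_cn_c(n_c+1)$ of $\bb$.

(3) Suppose first that $Y$ is a monomial, so that everything is graded. The monomials $x^{-k'}u^{r-i}$ with $i\in[r]$ and $rk'+s(i-1)=m$ span a graded piece of $\PP$. For $m\in d\Z$, it is a monomial times the space of polynomials of degree less than $d$ in $u^{\rr}/x^{\sr}$. By the convexity in \eqref{eq:b}, its intersection with $B$ is spanned by $d-\mu(m)$ consecutive monomials. So this intersection meets $\PP_j\setminus\PP_{j-1}$ if and only if $\mu(m)<j$, and it then contains $RQ^{d-j}$ for a monomial $R$. The image under $\pi_j$ has order $-k$, where $m=dk+(j-1)s$. This proves the claim for monomial $Y$.

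Adding higher terms to $Y$ changes neither the $v_l(Q)$ nor $\kappa$. The same monomials $R$ show that the $A_j$ can only become smaller, and by (2) they do not change.
\end{proof}

We will use $\mu$ in another form. Pad $\nu$ with zeros to length $s$, and set $\xi(a)=\sr\nu_{\leq a}-\rr a$. This function is concave on $\{0,\ldots,s\}$ and vanishes at both ends. For $d=\gcd(r,s)$ we have
\begin{equation}\label{eq:xi}
\mu(dm)=\#\{a\in\Z/s\,|\,\xi(a)\leq m\ \text{and}\ \xi(a)=m\ \text{mod}\ \sr\},\qquad\max\xi=\iota+s-1.
\end{equation}
Indeed, with $(a,b)=(-k,i-1)$, the number $\mu(dm)$ counts the solutions of $\sr b-\rr a=m$ with $\nu_{\leq a}\leq b<r$, where $\nu_{\leq a}=0$ for $a\leq0$. Translating by multiples of $(s,r)$ identifies them with the solutions that satisfy $0\leq a<s$ and $b\geq\nu_{\leq a}$.

We will also compare $\nu$ with the partition of $\rr$ whose column vector $n^0$ has partial sums $\beta^0_l$. Write $n^0=(\sr,\ldots,\sr,e)$, with $h$ entries and $1\leq e\leq\sr$. It colours the reduced curve $x=w^{\rr}$, and a superscript $0$ will refer to this coloured curve. Put $\delta_0=\Delta(n^0,1)$, which is nonnegative by Lemma~\ref{l:actors}. Since $\sum_a\min(\rr,\sr\nu_a)=\sum_cn^0_cn_c$, summation by parts gives
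\begin{equation}\label{eq:M}
\iota=d(2\delta_0-1)+M+1,\qquad M=(\sr-e)\rho_{h-1}+e\rho_h\geq0.
\end{equation}

\begin{definition}[Exceptional colours]
A coloured curve is \emph{exceptional} if $s=d\geq4$ is even and $\nu=\big((\rr+2)^{d/2},(\rr-2)^{d/2}\big)$.
\end{definition}

In this case \eqref{eq:xi} gives $\iota=1$, with $A_j=\N$ for odd $j$ and $A_j=\N^*$ for even $j$. The same formulae hold for $d=2$.

\begin{proposition}[Sign of the leading modes]\label{p:sign}
If $\iota\geq0$, then $A_j\subseteq\N$ for all $j$. If $\iota>0$ and the curve is not exceptional, then $A_j\subseteq\N^*$ for all $j\geq2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:actors} we may assume $2\leq j\leq d$. Let $g=\gcd(\rr,\sr)$.

\smallskip
\noindent\textsc{Case 1: $g=1$.} Let $k\in A_j$ with $k\leq0$, and put $m=k+(j-1)\sr<s$. The set $\{\xi\leq m\}$ is an interval in $\Z/s$. By \eqref{eq:xi} it contains $j$ elements that are congruent modulo $\sr$. So $m\geq0$, and the set has at least $m-k+1$ elements. Let $\xi$ reach its maximum $X=\iota+s-1$ at $a_0$. Concavity gives
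\[
m-k+1\leq\#\{\xi\leq m\}\leq1+\Big\lfloor\frac{ma_0}{X}\Big\rfloor+\Big\lfloor\frac{m(s-a_0)}{X}\Big\rfloor\leq1+\frac{ms}{X}.
\]
Thus $-k\leq m(1-\iota)/X$. If $k<0$, then $m\leq s-2<X$, and this is impossible.

If $k=0$ and $\iota>0$, then $X=s$ and all the inequalities are equalities. As $0<m<s$, the graph of $\xi$ touches its chords over $[0,a_0]$ and $[a_0,s]$ at interior points. So $\xi$ is linear on both intervals. The slopes $s/a_0$ and $-s/(s-a_0)$ are integers, hence equal to $2$ and $-2$. Both are congruent to $-\rr$ modulo $\sr$, which forces $\sr=1$. Finally $m=j-1$ is even, so $d\geq4$ and the curve is exceptional.

\smallskip
\noindent\textsc{Case 2: $\delta_0>0$.} By Lemma~\ref{l:actors} for the reduced curve, $\Lambda^0_1$ contains $w\C\ps{w}$ and an element of negative order. By \eqref{eq:b} we have $Q^{d-j}(\bb^0)^j\subseteq\bb$. Hence $\Lambda_j\supseteq(\Lambda_1^0)^j\supseteq\C\ps{w}$.

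\smallskip
\noindent\textsc{Case 3: $g\geq2$ and $\delta_0=0$.} Exactly $g-1$ of the other conjugates of $Y$ have the same leading term as $Y$. So $\kappa\geq(\rr-1)\sr+g-1$, that is, $2\delta_0\geq e(\sr-e)-\sr+g$. This forces $e=\sr\geq2$. Then $\rr=h\sr$, $\kappa=\rr\sr-1$ and $M=\sr\rho_h=d-1+\iota$.

Let $p=\min(\rho_h,\lceil j/\sr\rceil)$, so that $2p\leq(j-1)\sr$. Put $R=x^pu^{(j-1)\rr-(h+1)p}$. For all $l\geq0$ we have
\[
v_l(R)=(j-1)\rr+(l-h-1)p\geq(j-1)\beta^0_l-\rho_l.
\]
This is clear for $l>h$. It follows from $p\leq\rho_h$ for $l=h$, and from $2p\leq(j-1)\sr$ for $l<h$. Therefore $RQ^{d-j}\bb^0\subseteq\bb$. As $R/Q_u^{j-1}$ has order $j-1-\sr p$ on $u=Y$, we get $\Lambda_j\supseteq w^{j-\sr p}\C\ps{w}$. The claim follows from $\sr p\geq\min(d-1+\iota,j)$.
\end{proof}

\begin{remark}\label{r:rigid}
Suppose that $r=ks+d$ and $\nu=(k+d,k^{s-1})$ for some $k\geq0$. Then $d=\gcd(r,s)$ and $\xi(a)=s-a$ for $a\in[s]$. Hence $\iota=0$ and $\Gamma_j=\C\ps{w}$ for all $j$. There are no spectator modes, and we call these colours \emph{rigid}.
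\end{remark}

\subsection{The zero-mode shifts}

Let $\PP_j^+=\pi_j^{-1}(\C\ps{w})$ for $j\in[d]$, and $\PP_j^+=\PP$ for $j>d$. By construction, $B+\PP_N^+$ is the common kernel of the $L_{j,k}$ with $j>N$, or with $j=N$ and $k>0$. It is stable under multiplication by $u$. For $i\leq\nu_1-\nu_2$ we define
\[
p_i=\min\{N\geq1\,|\,u^{r-i}\in B+\PP_N^+\}.
\]

\begin{lemma}\label{l:shifts}
We have $p_i\leq i$. Moreover, $\tau_{j,k}$ equals $T^{(j)}[w^0]\varphi_{j,k}$ plus a linear combination of the $T^{(i)}$ with $i>j$.
\end{lemma}

\begin{proof}
Let $i\leq\min(d,\nu_1-\nu_2)$ and $f=Q^{d-i}Q_u^i$, so that $f\in\PP_i$ and $\pi_i(f)=1$. The Newton polygon of $Q$ gives $v_l(Q_u)\geq\min(\beta^0_l,\rr-1)$, and hence $v_l(f)\geq\min(d\beta^0_l,r-i)$. For monomials divisible by $x$, only the conditions with $l\leq\nu_2$ matter in \eqref{eq:b}, and for these $\beta_l\leq r-i$. So $f$ is congruent to $f(0,u)=\rr^iu^{r-i}$ modulo $\bb$. As $u^r\in\bb$, both claims follow.
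\end{proof}

\section{The coloured curves that give partial Airy ideals}
\label{S4}

A left ideal $\mathcal{I}$ of the completed Rees Weyl algebra is a \emph{partial Airy ideal} with actor set $A$ if $[\mathcal{I},\mathcal{I}]\subseteq\hbar^2\mathcal{I}$ and it has a bounded generating set of the form $\hbar\partial_a-\hbar h_a(t)+O(\hbar^2)$, $a\in A$ \cite[Definition 2.8]{BBD}. Such an ideal annihilates a unique partition function with any prescribed restriction to $t_A=0$ \cite[Theorem 2.12]{BBD}.

\begin{theorem}[Sharp admissibility]\label{t:airy}
The constraints of a coloured spectral curve generate a partial Airy ideal, up to a linear change of finitely many positive variables, if and only if $\ell(\nu)\leq s$ and $d=1$. In that case the actor set is $A_1$, and there are $\frac12(\kappa+1-\sum_cn_c^2)$ positive spectators. Every partition function in the spectator variables is the restriction to $t_{A_1}=0$ of a unique partition function satisfying \eqref{eq:cons}.
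\end{theorem}

Coprimality of $r$ and $s$ implies $d=1$, so this contains \cite[Theorem 6.8]{BBD}. The change of variables is needed in the coprime case as well. For $r=3$, $Y=z^4+z^5$ and $\nu=(3)$, the ring $\Gamma_1=\C\ps{z^3}[Y]$ contains $z^4+z^5$ but not $z^4$.

\begin{proof}
Let $\ell(\nu)\leq s$ and $d=1$. The commutator condition follows from (W2). By Lemma~\ref{l:actors}, the set $A_1$ lies in $\N$ and its complement has the stated size. After finitely many row operations on the $G_{1,k}$, and choosing $\varphi_{1,k}=z^k$ for large $k$, Lemma~\ref{l:lead} gives generators
\[
G_{1,k}=\hbar\Big(\partial_k+\sum_{l\in\N\setminus A_1}c_{k,l}\,\partial_l\Big)-\tau_{1,k}+O(\hbar^2),\qquad\tau_{1,k}=O(\hbar),
\]
with $c_{k,l}=0$ unless $l>k>0$. This set is bounded, because each of the original constraints occurs in finitely many of its elements. The substitution $t_l=t'_l+\sum_kc_{k,l}t_k$ turns the bracket into $\partial_k$, and it is the identity on $t_{A_1}=0$. So \cite[Theorem 2.12]{BBD} applies. The index bound in Lemma~\ref{l:lead} shows by induction on $N$ that $f_N$ involves finitely many positive variables.

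Conversely, if $\ell(\nu)>s$, the ideal contains an element with non-zero $\hbar^0$-term. So let $\ell(\nu)\leq s$ and $d\geq2$, and suppose that we have generators $\hbar D_a+O(\hbar^2)$ as in the definition. By \eqref{eq:group}, each $D_a$ is a combination of $1$ and the $W^{(1)}_l=J_{dl}$. For large $k$ we have $G_{2,k}=\hbar^2W^{(2)}[\varphi_{2,k}]+O(\hbar^3)$. When we express this operator in terms of the generators, all coefficients are $O(\hbar)$, since the $D_a$ are independent. The quadratic symbol of $W^{(2)}[\varphi_{2,k}]$ must then vanish once all $J_{dl}$ are set to zero. But it contains the term $-J_1J_{dk-1}/d$.
\end{proof}

\section{The space of formal solutions}
\label{S5}

\subsection{Existence and uniqueness}

\begin{definition}[Allowed sectors]
An element $\alpha\in\mathsf{Q}$ is \emph{allowed} if $\hbar^j\el_j(\lambda^\alpha)=T^{(j)}$ for every $j$ such that $0\in A_j$.
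\end{definition}

The equation for $j=1$ always holds. By Proposition~\ref{p:sign}, every $\alpha$ is allowed if $\iota>0$ and the curve is not exceptional. On an exceptional curve the shifts vanish, and the condition is $\alpha_a=-\alpha_{d+1-a}$ for all $a$. If $\iota=0$, the equation for $j=d$ is always present.

\begin{theorem}[Formal solutions]\label{t:main}
Consider an arbitrary coloured spectral curve. There is no non-zero formal solution unless
\[
\textnormal{(a)}\ \ \ell(\nu)\leq s,\qquad\textnormal{(b)}\ \ \iota\geq0,\qquad\textnormal{(c)}\ \ T^{(i)}=O(\hbar^{p_i})\ \text{for all}\ i\leq\nu_1-\nu_2.
\]
Assume these conditions. Let $\alpha$ run over the allowed elements of $\mathsf{Q}$, and let $X$ run over the ordered monomials, including $1$, in the spectator modes of positive index. Then
\begin{equation}\label{eq:data}
Z\longmapsto\big(\langle\alpha|X\cdot Z\big)_{\alpha,X}
\end{equation}
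is a bijection from the formal solutions to the families in $\C\ps{\hbar}$ that tend to $0$ in the $\hbar$-adic topology.
\end{theorem}

By Lemma~\ref{l:shifts}, condition (c) holds whenever $T^{(i)}=O(\hbar^i)$. For $d=1$, the data \eqref{eq:data} are the Taylor coefficients of the restriction of $Z$ to the spectator variables.

For monomial $Y$ the constraints act on all power series in the times, and in that space condition (c) is not needed.

\begin{corollary}[The $(r,s)$-curves]\label{c:field}
Let $Y$ be a monomial and $\mathbb{K}\supseteq\C$ a field. Take any $\hbar\in\mathbb{K}^*$ and any shifts $T^{(i)}\in\mathbb{K}$ for $i\leq\nu_1-\nu_2$. If \textnormal{(a)} or \textnormal{(b)} fails, the only solution of \eqref{eq:cons} in $\mathbb{K}\ps{t_1,t_2,\ldots}$ is zero. Otherwise \eqref{eq:data} is a bijection from these solutions to all families in $\mathbb{K}$.
\end{corollary}

\begin{remark}\label{r:several}
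By choosing a basis, Theorem~\ref{t:main} extends to solutions in $(F\otimes\mathcal{B})\ps{\hbar}$ for any vector space $\mathcal{B}$. Take for $\mathcal{B}$ the polynomials in the variables of the other ramification points. We see that the formal solutions for several points are the $\hbar$-adically completed tensor product of those for each point.
\end{remark}

The proofs need two preparatory results. In both we assume (a) and (b), and we treat the $T^{(i)}$ as indeterminates.

\subsection{A universal module}

Let $\mathsf{A}=\C[\hbar,T]$. We let $d$ currents act from the right on $\mathsf{A}[y_{a,k}\,|\,a\in[d],\,k\in\N]$. For $k\geq0$, the mode $\hbar J^a_k$ is multiplication by $y_{a,k}$. For $k>0$, the mode $\hbar J^a_{-k}$ is $\hbar^2k\,\partial/\partial y_{a,k}$. Let $V$ be the $\mathsf{A}$-module generated from $1$ by the modes of $\Wb^{(j)}=\el_j(\hbar J^1,\ldots,\hbar J^d)$.

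Put $y_a(w)=\sum_ky_{a,k}w^{-k}$ and $q_{j,k}=[w^{-k}]\,\el_j(y_1(w),\ldots,y_d(w))$. The $q_{j,k}$ with $k\geq0$ are algebraically independent. Together with (W1), this shows that the ordered monomials in the $\Wb^{(j)}_k$ with $k\geq0$, applied to $1$, are an $\mathsf{A}$-basis of $V$ for any choice of order. It also shows that $V/\hbar V=\C[T][q_{j,k}]$. Unless stated otherwise we put zero modes first. They then amount to multiplication by $q_j\coloneqq q_{j,0}$, which commutes with the right action.

We give $y_{a,k}$ degree $k$ and weight $1$. We give $\hbar$ and $T^{(i)}$ degree $0$, and weights $1$ and $p_i$ respectively. The bigraded pieces of $V$ have finite dimension. Let $\Vh$ be their product.

Formula \eqref{eq:group} defines a right action of the $H^{(i)}_k$ on $\Vh$. To see this, treat the $w_b$ as independent variables and multiply the product of fields by $\prod_{b<b'}(w_b-w_{b'})^{2d}$. Applied to $v\in V$, this gives in each degree a Laurent polynomial with coefficients in $V$. We then specialize the $w_b$ and divide by the same factor. This action is a restriction of the free-field representation twisted by $d$ cycles of length $\rr$, so (W2) holds. Modulo $\hbar$, all these operators act by multiplication in the ring $\Vh/\hbar\Vh$.

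Let $\NN\subset\Vh$ be the closed span of the images of the constraints, and $\MM=\Vh/\NN$. Let $\Vh_S$ be the closed $\mathsf{A}$-span of the ordered monomials in the spectator modes $\Wb^{(j)}_k$. The next statement adapts the compatibility argument of \cite{KS18}; see also \cite{BCJ24}.

\begin{proposition}[Compatibility]\label{p:flat}
We have $\Vh=\Vh_S\oplus\NN$. The projection $\Pi\colon\Vh\to\Vh_S$ is continuous, and it decreases neither $\wt$ nor $\deg+(C+1)\wt$.
\end{proposition}

\begin{proof}
We write $G_a$ for $G_{j,k}$. By Proposition~\ref{p:sign}, all the $k$ are nonnegative. By the definition of $p_i$, the terms of $\tau_{j,k}$ have weight at least $j$, and at least $j+1$ if $k>0$. So $G_{j,k}$ has an initial term $\Wb^{(j)}_k$, shifted by an element of $\mathsf{A}$ of weight $j$ if $k=0$. By Lemma~\ref{l:lead}, all other terms have weight at least $j$ and a strictly larger value of $\deg+(C+1)\wt$.

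Consider the products of a monomial in $\hbar$ and $T$, an ordered monomial in spectator modes, and an ordered monomial in the $G_a$, applied to $1$. Their initial terms are a basis of $V$. So they are a topological basis of $\Vh$, and the change of basis and its inverse respect both filtrations. It remains to prove $\Vh_S\cap\NN=0$.

The elements of $\NN$ are the sums $v=\sum_av_aG_a$ with $v_a\in\Vh$. Indeed, these sums converge by the index bound, and they form a closed subspace by linear compactness. Suppose that $v\in\Vh_S$. Modulo $\hbar$, the operator $G_a$ is multiplication by a series $g_a$. By the previous paragraph, $\Vh/\hbar\Vh$ is the ring of all power series in the $g_a$, the $T^{(i)}$ and the spectator $q_{j,k}$. Hence $v\in\hbar\Vh_S$, and $\sum_av_ag_a=0$ modulo $\hbar$.

Any relation between independent variables is a combination of the trivial ones, as one checks monomial by monomial. So $v_a=\sum_bc_{ab}G_b+\hbar v'_a$, with $v'_a\in\Vh$ and $c_{ab}=-c_{ba}\in\Vh$. Then
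\[
v=\hbar\sum_av'_aG_a+\sum_{a<b}c_{ab}[G_b,G_a]
\]
lies in $\hbar\NN$ by (W2). Thus $v/\hbar\in\Vh_S\cap\NN$. Iterating gives $v=0$.
\end{proof}

\subsection{The constrained zero modes}

If $0\in A_j$, then $q_j$ acts on $\MM$ by an operator that could a priori involve the spectator modes. We show that it is a scalar.

\begin{proposition}[Quantization]\label{p:zero}
If $0\in A_j$, then $(q_j-T^{(j)})\MM=0$.
\end{proposition}

\begin{proof}
For $j=1$ this holds because $H^{(1)}_0=\Wb^{(1)}_0$ is multiplication by $q_1$. By Proposition~\ref{p:sign}, only the exceptional curves and the case $\iota=0$, $d\geq2$ remain.

By Proposition~\ref{p:flat}, $\MM$ is a product of copies of $\C\ps{\hbar,T}$. We may therefore extend scalars and write $\chi(u)=\prod_c(u-m_c)^{n_c}$. Here $m_c$ is an indeterminate if $n_c=1$, and $m_c=0$ otherwise.

\smallskip
\noindent\textsc{Step 1: products.} The relations defining $\MM$ say the following. For each $v\in\Vh$, the class of $v\HH(x,u)$ has no negative power of $x$, and its coefficient of $x^a$ is divisible by $\prod_c(u-m_c)^{(n_c-a)_+}$.

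Let $d=d'+d''$ and $n=n'+n''$. Assume that $n'$ has sum $d'\rr$ and entries between $0$ and $d'\sr$, and likewise for $n''$. After sorting, and with the same $m_c$, these vectors define coloured curves that satisfy (a) and have the same reduced curve. Splitting the $d$ currents into two groups gives $V\subseteq V'\otimes V''$ and $\HH=\HH'\HH''$. Since
\[
(n'_c-a')_++(n''_c-a'')_+\geq(n_c-a'-a'')_+,
\]
we get $\bb'\bb''\subseteq\bb$ and a map $\MM\to\MM'\,\widehat{\otimes}\,\MM''$. Under this map, $q(u)=u^d+\sum_j(-1)^jq_ju^{d-j}$ acts as $q'(u)q''(u)$. The same holds with more than two factors.

\smallskip
\noindent\textsc{Step 2: exceptional curves.} Here $T=0$ and $\MM=\C\ps{\hbar,q_2,q_4,\ldots,q_d}$. The vector $n$ is the sum of $d/2$ copies of the column vector of $(\rr+2,\rr-2)$. For each copy, $\MM'=\C\ps{\hbar,q'_2}$ and $q'(u)=u^2+q'_2$. The map of Step 1 sends the $q_{2i}$ to the elementary symmetric polynomials in $d/2$ independent variables, so it is injective. It sends $q_j$ to $0$ for odd $j$, which proves the claim.

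\smallskip
\noindent\textsc{Step 3: splitting off the reduced curve.} Let $\iota=0$ and $d\geq2$. By \eqref{eq:M}, we have $\delta_0=0$ and $M=d-1$. So $\rho_h\leq d-1$, and also $\rho_{h-1}\leq d-1$ if $e<\sr$. We take $n'=n^0$ and $n''=n-n^0$, and check the assumptions of Step 1 using $n_c=dn^0_c-\rho_c+\rho_{c-1}$.

First, $n_h\geq de-(d-1)\geq e$. For $c<h$ we have $n_c\geq\sr$: this follows from $n_c\geq n_h$ if $e=\sr$, and from $n_{h-1}\geq d\sr-(d-1)$ otherwise. So $n''\geq0$. The bound $n''_c\leq(d-1)\sr$ is clear when $n^0_c=\sr$. If $e<\sr$, then $n''_h\leq(d-1)e+\rho_{h-1}\leq(d-1)\sr$. Finally, $\sum_{c>h}n''_c=\rho_h\leq d-1$.

We claim that $A''_j=A_j$ for $j<d$. As $Q\bb''\subseteq\bb$, we have $A_j\subseteq A''_j$. Moreover $A_d=\N$, by Lemma~\ref{l:actors}(1) and Proposition~\ref{p:sign}, and a direct computation gives
\[
\Delta(n,d)-\Delta(n'',d-1)=\iota-\delta_0=0.
\]
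The claim follows from Lemma~\ref{l:actors}(2). In particular $\iota''\geq0$, by Lemma~\ref{l:actors}(1).

The reduced curve has no spectator modes, so $\MM^0$ is the ring of scalars, and Step 1 gives a map $\MM\to\MM''$. Modulo $\hbar$ and the $m_c$, it is a ring morphism that sends $q_{j,k}$ to $q''_{j,k}$ for $j<d$. The two curves have the same spectator modes, so the map is an isomorphism by Proposition~\ref{p:flat}. Under it,
\begin{equation}\label{eq:qsplit}
q(u)=\Big(u-\sum_cn^0_cm_c\Big)\,q''(u).
\end{equation}

\smallskip
\noindent\textsc{Step 4: induction on $d$.} If $n_h\geq2$, then $m_c=0$ for $c\leq h$. So $T''=T$, and \eqref{eq:qsplit} gives $q_j=q''_j$ for $j<d$ and $q_d=0$. At most $\rho_h<d$ of the $m_c$ are non-zero, hence $T^{(d)}=0$. The claim follows from the induction hypothesis.

If $n_h=1$, then $e=1$, $\rho_h=d-1$ and $\rho_{h-1}=0$. So $n=(s^{h-1},1^d)$, and both $n$ and $n''$ are rigid in the sense of Remark~\ref{r:rigid}. By induction $q''(u)=\prod_{c>h}(u-m_c)$. Then \eqref{eq:qsplit} gives $q(u)=\prod_{c\geq h}(u-m_c)$, which is the claim.
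\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Z$ be a non-zero formal solution. After dividing by a power of $\hbar$, its constant term $Z_0\in F$ is non-zero. Condition (a) is then clear. If $\varphi\in\Gamma_j$, Lemma~\ref{l:lead} shows that the corresponding scalar $\tau$ is $O(\hbar^j)$, and that $Z_0$ is an eigenvector of $W^{(j)}[\varphi]$ with eigenvalue $[\hbar^j]\tau$.

If $\iota<0$, we can take $j=d$ and $\varphi=w^{-1}$. But $W^{(d)}_{-1}$ multiplies the part of $Z_0$ of top polynomial degree by $\pm(t_1/d)^d$, up to terms of lower polynomial degree. This proves (b).

For $k>0$ the operator $W^{(j)}[\varphi_{j,k}]$ lowers the degree, so $\tau_{j,k}=O(\hbar^{j+1})$. Therefore $[\hbar^N]\chi\in B+\PP_N^+$ for all $N\geq1$. This space contains $u^r$ and is stable under $u$, so it contains every monomial of $[\hbar^N]\chi$. This proves (c).

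\smallskip
Now assume (a), (b) and (c). For $\alpha\in\mathsf{Q}$, map $\mathsf{A}[q_1,\ldots,q_d]$ to $\C\ps{\hbar}$ by giving the $T^{(i)}$ their values and sending $q_j$ to $\hbar^j\el_j(\lambda^\alpha)$. By (c), elements of weight $N$ go to $\hbar^N\C\ps{\hbar}$. The module $V$ is free over $\mathsf{A}[q_1,\ldots,q_d]$ on the elements $\overline{X}=1\cdot\hbar^{\wt X}X$, where $X$ runs over the ordered monomials in all modes of positive index.

By Lemma~\ref{l:sectors}, an element $Z\in F\ps{\hbar}$ is thus the same as a collection of forms $Z_\alpha\colon V\to\C\ps{\hbar}$, linear over $\mathsf{A}[q_1,\ldots,q_d]$, such that
\begin{equation}\label{eq:null}
\langle\alpha|X\cdot Z=\hbar^{-\wt X}Z_\alpha(\overline{X})\quad\text{lies in }\C\ps{\hbar}\text{ and tends to }0\text{ as }(\alpha,X)\text{ varies}.
\end{equation}
Such forms extend continuously to $\Vh$. By \eqref{eq:group}, $Z$ is a solution if and only if all $Z_\alpha$ vanish on $\NN$. In that case $Z_\alpha=0$ unless $\alpha$ is allowed, by Proposition~\ref{p:zero}, and $Z_\alpha=Z_\alpha\circ\Pi$. So \eqref{eq:data} is injective.

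Conversely, take a family of data tending to $0$. Put $Z_\alpha=0$ if $\alpha$ is not allowed. For allowed $\alpha$, the data define a form on $\Vh_S$, and we let $Z_\alpha$ be its composition with $\Pi$. This form vanishes on $\NN$. It is linear over $\mathsf{A}$ and the spectator $q_j$ by construction, and over the other $q_j$ by Proposition~\ref{p:zero}.

It remains to check \eqref{eq:null}. Each term of $\Pi(\overline{X})$ is a monomial in $\hbar$, $T$ and the $q_j$ times an element $\overline{X'}$, where $X'$ is a monomial in positive spectator modes. By Proposition~\ref{p:flat}, this term has weight $\wt X+N'$ for some $N'\geq0$, and $\deg X'\geq\deg X-(C+1)N'$. Its contribution to \eqref{eq:null} is divisible by $\hbar^{N'}$ times the datum of $(\alpha,X')$. Modulo $\hbar^N$, only $N'<N$ and finitely many $(\alpha,X')$ contribute. This bounds $\deg X$, and leaves finitely many pairs $(\alpha,X)$.
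\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:field}]
Consider the grading in which $\Wb^{(j)}_k$, $\hbar$ and $T^{(i)}$ have degrees $k+j\sr$, $\sr$ and $i\sr$. The constraints are homogeneous for it. If (a) fails, $H^{(r)}_{-s}$ is a non-zero scalar plus terms of negative index. Looking at the part of $Z$ of lowest degree gives $Z=0$.

If (a) holds, we choose the $L_{j,k}$ homogeneous, with $\varphi_{j,k}=w^k$. If $\iota<0$, then $\tau_{d,-1}=0$ by homogeneity and Lemma~\ref{l:shifts}. So $G_{d,-1}$ is $\hbar^dW^{(d)}_{-1}$ plus terms of smaller index. We saw that $W^{(d)}_{-1}$ is injective on polynomials, and again $Z=0$.

If (a) and (b) hold, the pieces of $V$ for this grading have finite dimension. Propositions~\ref{p:flat} and \ref{p:zero} then hold degree by degree, without completion, and can be specialized to $\mathbb{K}$. By Lemma~\ref{l:sectors}, a power series $Z$ is an arbitrary collection of linear forms $Z_\alpha$ on the specializations of $V$. We conclude as before, and \eqref{eq:null} is no longer required.
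\end{proof}

\section{Partition functions on non-reduced curves}
\label{S6}

A partition function can have a Gaussian factor $e^{f_0}$, so it need not be a formal solution. In the other direction, a formal solution need not have a genus expansion. We can settle both points in two cases.

\begin{theorem}[Partition functions]\label{t:pf}
Consider a coloured spectral curve.
\begin{enumerate}
\item If $\ell(\nu)>s$ or $\iota<0$, no partition function satisfies \eqref{eq:cons}, whatever the shifts.
\item Let $d\geq2$ and let the colour be rigid, that is, $\nu=(k+d,k^{s-1})$. A partition function satisfying \eqref{eq:cons} exists if and only if
\begin{equation}\label{eq:ground}
\forall j\in[d],\qquad T^{(j)}=\hbar^j\el_j(\lambda^0).
\end{equation}
In that case, every partition function $\hat{Z}$ in the negative variables is the restriction to $t_{\N}=0$ of a unique partition function satisfying \eqref{eq:cons}.
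\end{enumerate}
\end{theorem}

In case (2), the conclusion of \cite[Theorem 2.12]{BBD} holds although the ideal is not a partial Airy ideal.

\begin{proof}
A solution depends on $t_0$ only through a factor $e^{\sigma t_0}$, which we omit.

\smallskip
(1) The case $\ell(\nu)>s$ is clear. Otherwise Lemma~\ref{l:actors}(1) gives $d\geq2$ and $w^{-1}\in\Gamma_d$. So $e^{f_0}$ is an eigenvector of $W^{(d)}_{-1}$. Let $\eta(z)$ be the part of $e^{-f_0}J(z)\cdot e^{f_0}$ that is linear in the times. The terms of polynomial degree $d$ in the eigenvalue equation give
\begin{equation}\label{eq:norm}
[z^d]\prod_{a=1}^d\eta(\zeta^az)=0.
\end{equation}
Let $\mathcal{L}\subset\C(\!(z)\!)$ be the span of the coefficients of the times in $\eta$, and let $\Sigma$ be the set of orders in $z$ of its non-zero elements. This set is bounded below.

If $m\notin\Sigma$, some finite combination $[z^m]+\sum_{m'<m}c_{m'}[z^{m'}]$ vanishes on $\mathcal{L}$. Then $e^{f_0}$ is an eigenvector of $J_{-m}+\sum_{m'<m}c_{m'}J_{-m'}$. For $m\neq0$, two such operators for $m$ and $-m$ have a non-zero scalar commutator. So $\Sigma$ contains at least one of $m$ and $-m$. In particular it contains all large integers, and some $\epsilon\in\{1,-1\}$.

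Put $D=d-(d-2)\epsilon\geq2$, and suppose that $m,m'\in\Sigma$ have sum $D$. We polarize \eqref{eq:norm} and insert elements of $\mathcal{L}$ of orders $\epsilon,\ldots,\epsilon,m,m'$. The result is a non-zero multiple of
\[
\sum_{a\neq b}\zeta^{a(m-\epsilon)+b(m'-\epsilon)}\in\{-d,\,d^2-d\},
\]
which is a contradiction. Hence, if $m\in\Sigma$ is not divisible by $D$, then $D-m\notin\Sigma$, and so $m-D\in\Sigma$. Starting from a large $m$, we contradict the lower bound on $\Sigma$.

\smallskip
(2) By Remark~\ref{r:rigid} we can take $\varphi_{j,l}=w^l$. Only $T^{(1)},\ldots,T^{(d)}$ can be non-zero, so Lemma~\ref{l:shifts} gives $G_{d,l}=\hbar^dW^{(d)}_l+O(\hbar^{d+1})$ for $l>0$.

Let $Z$ be a partition function satisfying the constraints. Suppose that $f_0$ depends on positive variables, and let $l$ be the largest index that occurs. Then $W^{(d)}_l\cdot e^{f_0}=\pm d^{-d}\partial_l^de^{f_0}\neq0$, which is impossible. Hence $Z\in(F\otimes\mathcal{B})\ps{\hbar}$, where $\mathcal{B}$ is $e^{f_0}$ times the space of series of bounded degree in the negative variables.

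We use the duality operator $\mathrm{D}=\exp(\sum_{m>0}\partial_m\partial_{-m}/m)$ of \cite[Section 4.4]{BBD}. It acts on $F\otimes\mathcal{B}$ and conjugates $mt_m$ into $mt_m+\partial_{-m}$. So $\mathrm{D}^{-1}\cdot Z$ is a formal solution with coefficients in $\mathcal{B}$. Its constant term $1\otimes e^{f_0}$ lies in the sector $\alpha=0$, which must therefore be allowed. This is \eqref{eq:ground}.

Conversely, assume \eqref{eq:ground}. The $\lambda^0_a$ are distinct modulo $\Z$, so no other sector is allowed. By Theorem~\ref{t:main}, the formal solutions are the multiples of a single one, $Z^\circ$. Its constant term is killed by all positive modes, so we can normalize $Z^\circ=1+O(\hbar)$. Given $\hat{Z}$, define $\mathcal{B}$ using its $\hbar^0$-term. The solutions in $(F\otimes\mathcal{B})\ps{\hbar}$ are the $\mathrm{D}\cdot(Z^\circ\Phi)$ with $\Phi\in\mathcal{B}\ps{\hbar}$. Restriction to $t_\N=0$ acts on $\Phi$ by an operator $1+O(\hbar)$. So exactly one solution $Z=\exp(\sum_N\hbar^Nf_N)$ restricts to $\hat{Z}$.

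It remains to show that $f_N$ has polynomial degree at most $N+2$. As in cut-and-join descriptions of tau functions \cite{Ale11}, a single equation suffices. With $E=\sum_{m>0}J_{-m}J_m$ we have
\[
W^{(2)}_0=\sum_{l>0}J_{-dl}J_{dl}-\frac{E}{d}+\el_2(\lambda^0).
\]
Therefore $Z$ is annihilated by the following element of the Rees Weyl algebra:
\[
d\Big(\sum_{l>0}\hbar J_{-dl}\,G_{1,l}-G_{2,0}\Big)=\hbar^2E+O(\hbar^3).
\]
Assume the degree bound for all $N'<N$. The coefficient of $\hbar^{N+2}$ in this equation shows that
\[
\sum_{m>0}\big(mt_m+(\partial_{-m}f_0)+\partial_{-m}\big)\,\partial_mf_N
\]
has degree at most $N+2$. Suppose that the top homogeneous part $g$ of $f_N$ has larger degree. Then $\sum_{m>0}mt_m\partial_m$ kills the part of $g$ of highest degree in the positive variables. So $g$ contains no positive variable, and it occurs in the coefficient of $\hbar^N$ in $\log\hat{Z}$. This is impossible, because $\hat{Z}$ is a partition function.
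\end{proof}

\section{Examples}
\label{S7}

\subsection{Two curves with $r=4$}

Let $Y=z^6+z^7$ and $\nu=(1,1,1,1)$. Here $\gcd(r,s)=2$, but $d=1$ and $\kappa=19$. Theorem~\ref{t:airy} gives a partial Airy ideal with two positive spectators.

Now let $Y=z^2$, so that $d=2$, and take $T^{(1)}=0$. The three partitions with at most two parts show the three possible behaviours.
\begin{itemize}
\item For $\nu=(2,2)$ we have $\iota=-1$, and there is no solution.
\item For $\nu=(3,1)$ we have $\iota=0$. The operators $H^{(2)}_0$ and $H^{(4)}_{-1}$ both start with $\partial_2$, and
\[
H^{(2)}_0+H^{(4)}_{-1}=\hbar^2\Big(\frac12\sum_{m>0}(-1)^mmt_m\partial_m-\frac1{16}\Big)+O(\hbar^3).
\]
A non-zero formal solution exists exactly when $T^{(2)}=-\hbar^2(N+\frac14)^2$ for some $N\in\Z$, and it is unique up to a scalar. A partition function exists only for $N=0$.
\item For $\nu=(4)$ we have $\iota=1$, $A_1=\N$ and $A_2=\N^*$. For all shifts with $T^{(i)}=O(\hbar^i)$, there is one free constant for each $2$-core.
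\end{itemize}

\subsection{The $\Theta^{(r,s)}$-constraints}

Let $s\in[r-1]$, let $Y$ be a multiple of $z^s$, and take $\nu=(r-s+1,1^{s-1})$. By \cite{BCGS}, the descendant potential $Z^{r,s}$ of the $\Theta^{(r,s)}$-classes satisfies \eqref{eq:cons}. Here $\hbar^{-i}T^{(i)}$ is the $i$-th elementary symmetric polynomial in the numbers $\frac{2a-(r-s)-1}{2(r-s)}$ for $a\in[r-s]$. Formula \eqref{eq:iotamon} gives
\[
\iota=(s-1)\Big(\frac{r-s}{d}-1\Big)\geq0,
\]
and the curve is never exceptional. If $r-s$ divides $r$, then $d=r-s$ and the colour is rigid. Corollary~\ref{c:field} and Theorem~\ref{t:pf} now give the following.

\begin{corollary}
Let $d=\gcd(r,s)\geq2$, and consider solutions of \eqref{eq:cons} in $\C(\!(\hbar)\!)\ps{t_1,t_2,\ldots}$ for the colour $\nu=(r-s+1,1^{s-1})$.
\begin{enumerate}
\item If $r-s$ does not divide $r$, the space of solutions has infinite dimension for every choice of shifts.
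\item If $r-s$ divides $r$, it has dimension one when there is an $\alpha\in\mathsf{Q}$ with $T^{(j)}=\hbar^j\el_j(\lambda^\alpha)$ for all $j\in[d]$, and it is zero otherwise. In particular, the constraints of \cite{BCGS} determine $Z^{r,s}$ up to a scalar. Their shifts are the only ones with $T^{(1)}=0$ that admit a partition function.
\end{enumerate}
\end{corollary}

This answers the question raised in \cite[Section 8.2]{BBD}. In the first case the constraints are compatible for all shifts. In the second they are compatible because the shifts coming from geometry satisfy the quantization condition for $\alpha=0$. In \cite{BCGS}, uniqueness was obtained for $s\in\{1,r-1\}$, and a reduced potential was required as an initial condition for all other $s$. The corollary shows that no initial condition is needed when $r-s$ divides $r$.

\end{document}
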